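\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm, right=2.4cm, top=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\GG}{\boldsymbol{G}}
\newcommand{\RR}{\boldsymbol{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ef}{E_{\mathrm{free}}}
\newcommand{\Ek}{E_{\mathrm{kin}}}
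\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short proof of regularization and stabilization for the AGG model]
{A short proof of regularization and stabilization for the Navier-Stokes-Cahn-Hilliard system with unmatched densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Abels-Garcke-Gr\"un model for two incompressible fluids of different densities, with constant mobility and logarithmic potential, in two and three dimensions. Abels, Garcke and Giorgini proved that, for every global weak solution, the concentration is regular for positive times and eventually separated from the pure phases, the velocity is eventually regular, and the solution converges to an equilibrium. We give a short proof of the whole theorem which works on the weak solution itself. We compare the solution with a state frozen at an earlier time and average the resulting relative energy inequality against an exponential kernel. One Gronwall lemma then gives the regularity of both the concentration and the velocity. No approximate evolution problem, local existence theorem or uniqueness theorem is used, and a $C^3$ boundary suffices for all the assertions.
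\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the diffuse interface model of Abels, Garcke and Gr\"un \cite{AGG2012} for a mixture of two viscous incompressible fluids. With unit mobility, it reads
\begin{equation}\label{AGG}
\begin{cases}
\partial_t(\rho(\phi)\uu)+\Div(\uu\otimes\mm)-\Div(\nu(\phi)D\uu)+\nabla P=-\Div(\nabla\phi\otimes\nabla\phi),\\
\Div\uu=0,\\
\partial_t\phi+\uu\cdot\nabla\phi=\Delta\mu,\\
\mu=-\Delta\phi+\Psi'(\phi)
\end{cases}
\end{equation}
in $\Omega\times(0,\infty)$, together with
\begin{equation}\label{bc}
\uu=\mathbf 0,\quad \partial_{\nn}\phi=\partial_{\nn}\mu=0\quad\text{on }\partial\Omega\times(0,\infty),
\qquad (\uu,\phi)|_{t=0}=(\uu_0,\phi_0).
\end{equation}
Throughout, $\Omega\subset\R^d$, $d=2,3$, is a bounded domain of class $C^3$ with outer normal $\nn$. The unknowns are the velocity $\uu$, the pressure $P$, the concentration $\phi$ and the chemical potential $\mu$, and $D\uu$ is the symmetric part of $\nabla\uu$. The density, the viscosity and the mass flux are
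\[
\rho(\phi)=\rho_1\frac{1+\phi}2+\rho_2\frac{1-\phi}2,\qquad
\nu(\phi)=\nu_1\frac{1+\phi}2+\nu_2\frac{1-\phi}2,\qquad
\mm=\rho(\phi)\uu-\frac{\rho_1-\rho_2}2\nabla\mu,
\]
and the potential is
\[
\Psi(r)=F(r)-\frac{\theta_0}2r^2,\qquad F(r)=\frac\theta2\big[(1+r)\log(1+r)+(1-r)\log(1-r)\big],\qquad r\in[-1,1].
\]
The constants $\rho_1,\rho_2,\nu_1,\nu_2,\theta,\theta_0$ are positive. The energy $E=\Ek+\Ef$ and its dissipation rate $\DD$ are defined by
\[
\Ek=\int_\Omega\frac{\rho(\phi)}2|\uu|^2\dd x,\qquad
\Ef=\int_\Omega\frac12|\nabla\phi|^2+\Psi(\phi)\dd x,\qquad
\DD=\int_\Omega\nu(\phi)|D\uu|^2+|\nabla\mu|^2\dd x.
\]

For $\rho_1=\rho_2$ the system is the Model H, whose regularity and large time behavior were analyzed by Abels \cite{Abels2009}. For general densities, local strong solutions were constructed by Giorgini \cite{Gior2021,Gior2022}, and global weak solutions by Abels, Depner and Garcke \cite{ADG2013}. We state the latter result in order to fix the class of solutions. The notation is collected at the end of this section.

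\begin{theorem}[Global weak solutions, \cite{ADG2013}]\label{WEAK}
Let $\uu_0\in\LL^2_\sigma(\Omega)$ and $\phi_0\in H^1(\Omega)$, with $|\phi_0|\le1$ and $|\overline{\phi_0}|<1$. Then there is a pair $(\uu,\phi)$ with these initial values such that $|\phi|<1$ and $\partial_{\nn}\phi=0$ almost everywhere and, with $\mu=-\Delta\phi+\Psi'(\phi)$,
\begin{align*}
&\uu\in BC_{\mathrm w}([0,\infty);\LL^2_\sigma(\Omega))\cap L^2(0,\infty;\HH^1_{0,\sigma}(\Omega)),\\
&\phi\in BC_{\mathrm w}([0,\infty);H^1(\Omega))\cap L^2_{\uloc}([0,\infty);H^2(\Omega)),\qquad \partial_t\phi\in L^2(0,\infty;H^1(\Omega)'),\\
&\Psi'(\phi)\in L^2_{\uloc}([0,\infty);L^2(\Omega)),\qquad \mu\in L^2_{\uloc}([0,\infty);H^1(\Omega)),\qquad \nabla\mu\in L^2(0,\infty;\LL^2(\Omega)).
\end{align*}
It satisfies
\begin{equation}\label{u-weak}
\int_0^\infty-(\rho(\phi)\uu,\partial_t\ww)-((\mm\cdot\nabla)\ww,\uu)+(\nu(\phi)D\uu,D\ww)+(\phi\nabla\mu,\ww)\dd t=0
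\end{equation}
for all divergence-free $\ww\in C_0^\infty(\Omega\times(0,\infty);\R^d)$, and
\begin{equation}\label{phi-weak}
\langle\partial_t\phi,v\rangle=(\phi\uu-\nabla\mu,\nabla v)\qquad\text{for all }v\in H^1(\Omega),\text{ a.e. in }(0,\infty).
\end{equation}
Moreover, for almost every $s\ge0$, including $s=0$, and every $t\ge s$,
\begin{equation}\label{EI}
E(\uu(t),\phi(t))+\int_s^t\DD\dd\tau\le E(\uu(s),\phi(s)).
\end{equation}
\end{theorem}

\begin{remark}
We call any pair with these properties a \emph{global weak solution}, regardless of how it was constructed. Up to integration by parts, this is the notion used in \cite[Theorem 1.1 and Remark 1.2]{AGG2024}. We have $\DD\in L^1(0,\infty)$ and, by \eqref{phi-weak} and Korn's inequality,
\begin{equation}\label{basic}
\overline{\phi(t)}=\overline{\phi_0},\qquad
\|\uu\|_{H^1}+\|\nabla\mu\|+\|\partial_t\phi\|_{H^1(\Omega)'}\le C\sqrt{\DD}.
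\end{equation}
\end{remark}

Our purpose is a short proof of the following theorem of Abels, Garcke and Giorgini \cite[Theorem 1.3]{AGG2024}. The statement is theirs, except that they require a $C^4$ boundary in (iii). Here and below, $p=6$ if $d=3$, while $p\in[2,\infty)$ is arbitrary if $d=2$.

\begin{theorem}[Regularization and stabilization]\label{MAIN}
Every global weak solution of \eqref{AGG}-\eqref{bc} has the following properties.
\begin{itemize}
\item[(i)] Regularity of the concentration: for every $\tau>0$,
\begin{align*}
&\phi\in L^\infty(\tau,\infty;W^{2,p}(\Omega)),\qquad \partial_t\phi\in L^2(\tau,\infty;H^1(\Omega)),\\
&\mu\in L^\infty(\tau,\infty;H^1(\Omega))\cap L^2_{\uloc}([\tau,\infty);H^3(\Omega)),\qquad F'(\phi)\in L^\infty(\tau,\infty;L^p(\Omega)).
\end{align*}
Furthermore, \eqref{AGG}$_{3,4}$ hold a.e. in $\Omega\times(0,\infty)$, and $\partial_{\nn}\mu=0$ a.e. on $\partial\Omega\times(0,\infty)$.
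\item[(ii)] Separation: for some $T_{SP}>0$ and $\delta>0$, we have $|\phi|\le1-\delta$ on $\overline\Omega\times[T_{SP},\infty)$.
\item[(iii)] Regularity of the velocity: for some $T_R>0$,
\[
\uu\in L^\infty(T_R,\infty;\HH^1_{0,\sigma}(\Omega))\cap L^2(T_R,\infty;\HH^2(\Omega))\cap H^1(T_R,\infty;\LL^2_\sigma(\Omega)).
\]
\item[(iv)] Convergence: there are $\phi_\infty\in W^{2,p}(\Omega)$ and $\mu_\infty\in\R$ with
\begin{equation}\label{stat}
-\Delta\phi_\infty+\Psi'(\phi_\infty)=\mu_\infty\ \text{ in }\Omega,\qquad
\partial_{\nn}\phi_\infty=0\ \text{ on }\partial\Omega,\qquad \overline{\phi_\infty}=\overline{\phi_0},
\end{equation}
such that $(\uu(t),\phi(t))\to(\mathbf 0,\phi_\infty)$ in $\LL^2_\sigma(\Omega)\times W^{2-\varepsilon,p}(\Omega)$ as $t\to\infty$, for every $\varepsilon>0$.
\end{itemize}
\end{theorem}

The proof in \cite{AGG2024} constructs regular solutions and then identifies them with the given one. For (i), it solves a viscous Cahn-Hilliard equation with smoothed drift and initial datum, removes the three approximations, and applies a uniqueness theorem from \cite{Abels2009}. Part (ii) comes from a study of the $\omega$-limit set. Part (iii) combines (ii) with the local existence theorem of \cite{Gior2022}, a weak-strong uniqueness theorem for the coupled system and a continuation argument. He and Wu \cite{HW} also pass through weak-strong uniqueness for a related model, and the recent paper \cite{GLW} takes (i) and (iii) from \cite{AGG2024}. Grasselli and Poiatti \cite{GP} found a proof of convergence to equilibrium which needs no regularization and allows non-constant mobilities. It uses a De Giorgi iteration to obtain separation on a set of ``good'' times, and it does not give (i) or (iii).

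We construct no second solution. Instead, we fix a time $s$ and estimate, for $t>s$, the relative energy of the weak solution with respect to a state which does not depend on $t$. For (i) this state is $\phi(s)$, and for (iii) it is a Stokes resolvent of $\uu(s)$. Such a comparison requires no additional time regularity. When it is averaged against $h^{-1}e^{-(t-s)/h}$, it becomes a differential inequality in $s$ for the averaged dissipation, with constants independent of $h$. These inequalities are the higher order estimates. The first one also shows that $\nabla\mu(t)\to0$, so that (ii) follows from a single test function. Part (iv) is the classical argument of Simon \cite{Simon}.

Comparison with time-independent states and the use of resolvents are borrowed from the theory of gradient flows \cite{Brezis,AGS}, and exponential time averages are a familiar tool for parabolic equations, see \cite{Landes}. From \cite{AGG2024} we take two ideas: subtracting the free energy balance from \eqref{EI}, and using incompressibility to avoid $F''$ in the transport term. Beyond textbook material, the only result quoted in the proof is the {\L}ojasiewicz-Simon inequality of \cite{AW2007}. It is a statement about the functional $\Ef$ alone and enters only in (iv), as it does in \cite{AGG2024}.

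Section \ref{sec:avg} contains the Gronwall lemma. Parts (i)--(iv) are proved in Sections \ref{sec:CH}--\ref{sec:conv}, in this order.

\medskip
\textbf{Notation.} We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, $\langle\cdot,\cdot\rangle$ for the pairing of $H^1(\Omega)'$ with $H^1(\Omega)$, and $\overline f$ for the mean of $f$ over $\Omega$. The spaces $\LL^2_\sigma(\Omega)$ and $\HH^1_{0,\sigma}(\Omega)$ are the closures of the divergence-free test fields in $\LL^2(\Omega)$ and $\HH^1(\Omega)$. The symbol $BC_{\mathrm w}$ means bounded and weakly continuous, and $L^2_{\uloc}$ means uniformly square integrable over unit time intervals. Constants $c,C>0$ may depend on $\Omega$, $p$, the parameters and the solution, but never on $s$, $t$ or $h$.

We use the following classical linear estimates, see \cite{BF,Grisvard}. A weak solution of $-\Delta v=f$, $\partial_{\nn}v=0$ satisfies $\|v-\overline v\|_{W^{2,p}}\le C\|f\|_{L^p}$ and $\|v-\overline v\|_{H^3}\le C\|f\|_{H^1}$. A functional $\ff\in\HH^{-1}(\Omega)$ which vanishes on $\HH^1_{0,\sigma}(\Omega)$ is a gradient $\nabla\pi$ with $\|\pi\|\le C\|\ff\|_{H^{-1}}$. A weak solution $\vv\in\HH^1_{0,\sigma}(\Omega)$ of $-\Delta\vv+\nabla\pi=\ff$ satisfies $\|\vv\|_{H^2}\le C\|\ff\|$.

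\section{A Gronwall lemma for time averages}\label{sec:avg}

Let $X$ be a Hilbert space and $f\in L^1(T,\infty;X)+L^\infty(T,\infty;X)$. For $h>0$ and $s\ge T$, set
\[
f_h(s)=\frac1h\int_s^\infty e^{-(t-s)/h}f(t)\dd t .
\]
The function $f_h$ is locally absolutely continuous. Differentiation, Jensen's inequality and Fubini's theorem give
\begin{equation}\label{avg}
f_h'=\frac{f_h-f}h\ \text{ a.e.},\qquad \|f_h\|_X^2\le\big(\|f\|_X^2\big)_h,\qquad
\int_T^\infty g_h\dd s\le\int_T^\infty g\dd t\quad\text{if }g\ge0 .
\end{equation}
For fixed $s$ and scalar $f,g\in L^1+L^\infty$, Fubini's theorem also shows that
\begin{equation}\label{avg-int}
f(t)\le\alpha+\int_s^tg\dd\tau\ \text{ for a.e. }t>s\qquad\Longrightarrow\qquad f_h(s)\le\alpha+hg_h(s).
\end{equation}
The same holds for $X$-valued functions with equality on both sides. As $h\to0$, we have $f_h\to f$ at every Lebesgue point and in $L^1_{\loc}$. In particular, if $f_h'$ stays bounded in $L^2(T,\infty;X)$, then $\partial_tf\in L^2(T,\infty;X)$.

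\begin{lemma}\label{GRON}
Let $y\in L^1(T,\infty)+L^\infty(T,\infty)$ and $g\in L^1(T,\infty)$ be nonnegative, and let $T$ be a right Lebesgue point of $y$. Assume that
\[
M:=y(T)\exp\Big(\int_T^\infty g\dd t\Big)<L\le\infty .
\]
Suppose that for every $h>0$ there is a measurable function $r^h\ge0$ such that
\begin{equation}\label{gron}
y_h'+r^h\le g_h\,y\qquad\text{a.e. on }\{s>T:\ y_h(s)<L\}.
\end{equation}
Then $y\le M$ a.e. in $(T,\infty)$, and $\limsup_{h\to0}\int_T^\infty r^h\dd s<\infty$.
\end{lemma}

\begin{proof}
By \eqref{avg}, $y<y_h$ wherever $y_h'>0$. Hence \eqref{gron} implies $y_h'\le g_hy_h$ a.e. on $\{y_h<L\}$. The numbers $M_h=y_h(T)\exp(\int_T^\infty g\dd t)$ tend to $M$, so $M_h<L$ for small $h$. Gronwall's inequality gives $y_h\le M_h$ up to the first time at which $y_h=L$. Thus there is no such time, and $y_h\le M_h$ on $[T,\infty)$. Letting $h\to0$, we get $y\le M$ a.e. Integration of \eqref{gron} now yields $\int_T^\infty r^h\dd s\le y_h(T)+M\int_T^\infty g\dd t$ for small $h$.
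\end{proof}

\section{On the regularity of the concentration}\label{sec:CH}

From now on, $(\uu,\phi)$ is a fixed global weak solution. We introduce the convex part of the free energy and its first variation,
\[
E_0(\phi)=\int_\Omega\frac12|\nabla\phi|^2+F(\phi)\dd x,\qquad \xi=-\Delta\phi+F'(\phi)=\mu+\theta_0\phi .
\]
Since $F$ is convex, the relative energy satisfies, for almost every $s$ and every $t$,
\begin{equation}\label{B}
B(t,s):=E_0(\phi(t))-E_0(\phi(s))-(\xi(s),\phi(t)-\phi(s))\ge\frac12\|\nabla(\phi(t)-\phi(s))\|^2 .
\end{equation}
We begin with an elliptic estimate and a chain rule. Both are well known (cf. \cite{Abels2009,Brezis,MZ}), and we include the proofs.

\begin{lemma}\label{PRE}
For all $s,t>0$ outside a null set,
\begin{gather}
\|\mu(t)\|_{H^1}+\|\phi(t)\|_{W^{2,p}}+\|F'(\phi(t))\|_{L^p}\le C\big(1+\|\nabla\mu(t)\|\big),\label{ell}\\
(\vv\cdot\nabla\phi(t),F'(\phi(t)))=0\qquad\text{for all }\vv\in\LL^2_\sigma(\Omega),\label{cancel}\\
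E_0(\phi(t))-E_0(\phi(s))=\int_s^t\langle\partial_t\phi,\xi\rangle\dd\tau .\label{chain}
\end{gather}
\end{lemma}

\begin{proof}
Since $|\overline{\phi_0}|<1$, we have $|F'(r)|\le CF'(r)(r-\overline{\phi_0})+C$ on $(-1,1)$. Moreover,
\[
(F'(\phi),\phi-\overline\phi)\le(\xi,\phi-\overline\phi)=(\xi-\overline\xi,\phi)\le C\|\nabla\xi\|\le C(1+\|\nabla\mu\|).
\]
This controls $\overline\xi=\overline{F'(\phi)}$, and therefore $\|\xi\|_{H^1}\le C(1+\|\nabla\mu\|)$. The truncation $\beta_k=\max\{-k,\min\{k,F'\}\}$ is Lipschitz and nondecreasing. Testing the definition of $\xi$ with $|\beta_k(\phi)|^{p-2}\beta_k(\phi)$, we find $\|\beta_k(\phi)\|_{L^p}\le\|\xi\|_{L^p}\le C\|\xi\|_{H^1}$. We let $k\to\infty$ and apply the Neumann estimate to obtain \eqref{ell}. Since $\beta_k(\phi)\nabla\phi$ is the gradient of an $H^1$ function, \eqref{cancel} follows by dominated convergence.

Finally, \eqref{B} gives, for $h>0$ and almost every $t$,
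\[
(\xi(t),\phi(t+h)-\phi(t))\le E_0(\phi(t+h))-E_0(\phi(t))\le(\xi(t+h),\phi(t+h)-\phi(t)).
\]
After division by $h$, both outer terms converge in $L^1_{\loc}$ to $\langle\partial_t\phi,\xi\rangle$. This function is thus the distributional derivative of $E_0(\phi)$, which proves \eqref{chain}.
\end{proof}

The main estimate of this section is the following.

\begin{proposition}\label{CHREG}
For almost every $T>0$, we have $\partial_t\phi\in L^2(T,\infty;H^1(\Omega))$ and
\begin{equation}\label{mu-bound}
1+\|\nabla\mu(t)\|^2\le\big(1+\|\nabla\mu(T)\|^2\big)\exp\Big(C\int_T^\infty\DD\dd\tau\Big)\qquad\text{for a.e. }t>T.
\end{equation}
\end{proposition}

\begin{proof}
Fix $s$ outside the null sets in \eqref{B} and Lemma \ref{PRE}. Functions written without a time argument are evaluated at $t>s$. Set
\[
w=\phi-\phi(s),\qquad Y=1+\|\nabla\mu\|^2,\qquad z=\|\nabla\mu-\nabla\mu(s)\| .
\]
By \eqref{chain}, the bounded function $B=B(\cdot,s)$ agrees a.e. with a locally absolutely continuous function vanishing at $s$, with which we identify it. By \eqref{phi-weak},
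\[
B'=\langle\partial_t\phi,\xi-\xi(s)\rangle
=-(\nabla\mu,\nabla\mu-\nabla\mu(s))-\theta_0(\nabla\mu,\nabla w)-(\uu\cdot\nabla\phi,\xi-\xi(s)).
\]
In the last term we write $\xi-\xi(s)=-\Delta w+F'(\phi)-F'(\phi(s))$, and we use \eqref{cancel} at both times $t$ and $s$ with the same field $\vv=\uu(t)$. This gives
\[
(\uu\cdot\nabla\phi,\xi-\xi(s))=(\nabla(\uu\cdot\nabla\phi),\nabla w)-(F'(\phi(s))\uu,\nabla w).
\]
Since $2(\nabla\mu,\nabla\mu-\nabla\mu(s))=Y-Y(s)+z^2$, we arrive at the identity
\begin{equation}\label{two-time}
2B'+Y-Y(s)+z^2=-2(\RR,\nabla w),\qquad \RR=\theta_0\nabla\mu+\nabla(\uu\cdot\nabla\phi)-F'(\phi(s))\uu .
\end{equation}
By \eqref{basic}, \eqref{ell} with $p=6$, and the inequality $\sqrt Y\le\sqrt{Y(s)}+z$,
\[
\|\RR\|\le\theta_0\|\nabla\mu\|+\|\nabla\uu\|\|\nabla\phi\|_{L^\infty}+\|\uu\|_{L^6}\big(\|\nabla^2\phi\|_{L^3}+\|F'(\phi(s))\|_{L^3}\big)
\le C\sqrt\DD\,\big(\sqrt{Y(s)}+z\big).
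\]
We insert this and $\|\nabla w\|^2\le2B$ in \eqref{two-time}, and absorb $z$ by Young's inequality. For some constant $K>0$ independent of $s$, we obtain
\[
2B'+Y-Y(s)\le2K\DD B+C\sqrt{\DD\,Y(s)B}.
\]
The weight $\omega(t)=\exp(K\int_t^\infty\DD\dd\tau)\ge1$ is bounded and nonincreasing. Hence $b=2\omega B$ and $y=\omega Y$ satisfy, for every $h>0$,
\[
b'\le y(s)-y+C\sqrt{\DD\,y(s)\,b}\le y(s)-y+\frac b{2h}+Ch\,\DD\,y(s).
\]
As $b(s)=0$, we may apply \eqref{avg-int} with $\alpha=0$. After division by $h^2$, the result is
\[
\frac{y_h(s)-y(s)}h+\frac{b_h(s)}{2h^2}\le C\DD_h(s)\,y(s).
\]
Since $b\ge\|\nabla w\|^2$, Jensen's inequality gives $b_h(s)\ge\|\nabla(\phi_h(s)-\phi(s))\|^2$. In view of \eqref{avg}, we have proved that
\[
y_h'+\tfrac12\|\nabla\phi_h'\|^2\le C\DD_h\,y\qquad\text{a.e. in }(0,\infty).
\]
Lemma \ref{GRON} with $L=\infty$ applies at every Lebesgue point $T$ of $y\in L^1+L^\infty$. It yields \eqref{mu-bound} and, because $\phi_h'$ has mean zero, a bound for $\phi_h'$ in $L^2(T,\infty;H^1(\Omega))$ as $h\to0$.
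\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN} - (i) Regularity of the concentration]
We apply Proposition \ref{CHREG} with some $T\in(0,\tau)$. Together with \eqref{ell}, it gives the assertion on $\partial_t\phi$ and the three $L^\infty$ bounds in time. By \eqref{phi-weak}, $\mu$ is a weak solution of $\Delta\mu=\partial_t\phi+\uu\cdot\nabla\phi$, $\partial_{\nn}\mu=0$. Therefore
\begin{equation}\label{muH3}
\|\mu-\overline\mu\|_{H^3}\le C\big(\|\partial_t\phi\|_{H^1}+\|\uu\|_{H^1}\|\phi\|_{W^{2,6}}\big)\in L^2(\tau,\infty),
\end{equation}
and the equation and the boundary condition hold almost everywhere.
\end{proof}

\begin{remark}\label{ORBIT}
By (i) and weak continuity, the whole orbit $\{\phi(t):t\ge1\}$ is bounded in $W^{2,p}(\Omega)\cap W^{2,6}(\Omega)$. It is thus relatively compact in $C^1(\overline\Omega)$ and in $W^{2-\varepsilon,p}(\Omega)$, and on its closure these two topologies coincide with that of $H^1(\Omega)'$. In particular, $\phi\colon[1,\infty)\to C^1(\overline\Omega)$ is bounded and continuous.
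\end{remark}

\section{Strict separation for large times}\label{sec:sep}

Since $\DD\in L^1(0,\infty)$, we can use \eqref{mu-bound} along a sequence $T_n\to\infty$ with $\|\nabla\mu(T_n)\|\to0$. This shows that
\begin{equation}\label{decay}
\|\nabla\mu\|_{L^\infty(T,\infty;L^2(\Omega))}\to0\qquad\text{as }T\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{MAIN} - (ii) Separation]
Choose $\lambda\in(0,1)$ such that $F'(\lambda)\ge\theta_0+\|\overline\mu\|_{L^\infty(1,\infty)}$. For almost every $t>1$, we test
\[
-\Delta\phi+\big(F'(\phi)-\theta_0\phi-\overline\mu\big)=\mu-\overline\mu
\]
with $\zeta=\operatorname{sign}(\phi)(|\phi|-\lambda)_+$. The Laplacian contributes $\|\nabla\zeta\|^2\ge0$. Since $F'$ is odd and $F''\ge\theta$,
\[
\big(F'(\phi)-\theta_0\phi-\overline\mu\big)\zeta\ge\big(F'(|\phi|)-F'(\lambda)\big)|\zeta|\ge\theta\zeta^2 .
\]
Hence $\theta\|\zeta\|\le\|\mu-\overline\mu\|\le C\|\nabla\mu\|$. By \eqref{decay} and continuity in time, $\|\zeta(t)\|\to0$ as $t\to\infty$. The functions $\zeta(t)$ are bounded in $W^{1,\infty}(\Omega)$ by Remark \ref{ORBIT}, so the convergence is uniform on $\overline\Omega$. As $|\phi|\le\lambda+|\zeta|$, the claim holds with $\delta=(1-\lambda)/2$.
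\end{proof}

\section{Large time regularity of the velocity}\label{sec:vel}

We now apply the method of Proposition \ref{CHREG} to the kinetic energy. Only part (i) is needed. We abbreviate
\[
\rho(t)=\rho(\phi(t)),\qquad a_t(\vv)=\int_\Omega\nu(\phi(t))|D\vv|^2\dd x .
\]
By Korn's inequality, $a_t(\vv)$ is comparable to $\|\vv\|_{H^1}^2$ on $\HH^1_{0,\sigma}(\Omega)$, uniformly in $t$. The first lemma compares $\uu$ with a time-independent field, and the second one selects this field.

\begin{lemma}\label{REL}
For all $1\le s<t$ outside a null set and all $\vv\in\HH^1_{0,\sigma}(\Omega)\cap\HH^2(\Omega)$,
\begin{equation}\label{rel}
\Big[\int_\Omega\rho|\uu-\vv|^2\dd x\Big]_s^t\le\int_s^ta_\tau(\vv)-a_\tau(\uu)-2(\GG,\uu-\vv)\dd\tau,\qquad
\GG:=\phi\nabla\mu+(\mm\cdot\nabla)\vv .
\end{equation}
\end{lemma}

\begin{proof}
We claim that
\begin{align*}
\big[(\rho\uu,\uu)\big]_s^t&\le-2\int_s^t(\nu(\phi)D\uu,D\uu)+(\phi\nabla\mu,\uu)\dd\tau,\\
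-2\big[(\rho\uu,\vv)\big]_s^t&=2\int_s^t(\nu(\phi)D\uu,D\vv)+(\phi\nabla\mu,\vv)-((\mm\cdot\nabla)\vv,\uu)\dd\tau,\\
\big[(\rho\vv,\vv)\big]_s^t&=2\int_s^t((\mm\cdot\nabla)\vv,\vv)\dd\tau .
\end{align*}
Indeed, \eqref{chain}, the identity $\frac{\mathrm d}{\mathrm dt}\|\phi\|^2=2\langle\partial_t\phi,\phi\rangle$ and \eqref{phi-weak} give $[\Ef(\phi)]_s^t=\int_s^t(\phi\uu-\nabla\mu,\nabla\mu)\dd\tau$. Subtracting this from \eqref{EI}, we get the first line. For a divergence-free test field $\vv$, the second line follows from \eqref{u-weak}, and it holds for all $s,t\ge1$ because $\rho\uu$ is weakly continuous. It extends to $\vv\in\HH^1_{0,\sigma}(\Omega)$ by density, since $\uu,\mm\in L^2(1,\infty;\LL^4(\Omega))$ by \eqref{muH3}. Finally, \eqref{phi-weak} implies $\langle\partial_t\rho,v\rangle=(\mm,\nabla v)$, and the choice $v=|\vv|^2$ gives the third line.

We add the three lines and use $-2(\nu(\phi)D\uu,D(\uu-\vv))\le a_\tau(\vv)-a_\tau(\uu)$.
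\end{proof}

\begin{lemma}[Stokes resolvent]\label{RES}
Let $h>0$, and let $s\ge1$ be such that $\uu(s)\in\HH^1_{0,\sigma}(\Omega)$. Let $\vv=\vv^h(s)\in\HH^1_{0,\sigma}(\Omega)$ be the solution, given by the Lax-Milgram lemma, of
\begin{equation}\label{res}
(\nu(\phi(s))D\vv,D\ww)=\frac1h\big(\rho(s)(\uu(s)-\vv),\ww\big)\qquad\text{for all }\ww\in\HH^1_{0,\sigma}(\Omega).
\end{equation}
Then, with $Q=h^{-2}\int_\Omega\rho(s)|\uu(s)-\vv|^2\dd x$,
\begin{equation}\label{res-est}
a_s(\vv)+2hQ\le a_s(\uu(s)),\qquad \|\vv\|_{H^2}^2\le CQ .
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu=\nu(\phi(s))$ and $\ff=\rho(s)(\uu(s)-\vv)/h$, so that $\|\ff\|^2\le CQ$. The choice $\ww=\uu(s)-\vv$ gives
\[
2hQ=2(\nu D\vv,D(\uu(s)-\vv))\le a_s(\uu(s))-a_s(\vv).
\]
The choice $\ww=\vv$ gives $\|\vv\|_{H^1}\le C\|\ff\|$. Hence $-\Div(\nu D\vv)+\nabla\pi=\ff$ for some $\pi$ with $\|\pi\|\le C\|\ff\|$. We make the usual reduction to constant viscosity (cf. \cite{Abels2009,GMT}). By Remark \ref{ORBIT}, $\nu$ and $1/\nu$ are bounded in $C^1(\overline\Omega)$ uniformly in $s$, and division by $\nu$ yields
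\[
-\tfrac12\Delta\vv+\nabla(\pi/\nu)=\nu^{-1}(\ff+D\vv\,\nabla\nu)-\nu^{-2}\pi\nabla\nu .
\]
The right-hand side has $L^2$ norm at most $C\|\ff\|$, so the Stokes estimate applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN} - (iii) Regularity of the velocity]
Set
\[
y(t)=1+a_t(\uu(t)),\qquad g(t)=\|\nabla\mu(t)\|_{L^\infty}^2+\|\partial_t\phi(t)\|_{H^1}^2 .
\]
Then $y-1$ and $g$ belong to $L^1(1,\infty)$, by (i) and \eqref{muH3}. Fix $h>0$ and a time $s$ admissible in both lemmas. Let $\vv$ and $Q$ be as in Lemma \ref{RES}, and put $b(t)=\int_\Omega\rho(t)|\uu(t)-\vv|^2\dd x$. The function $b$ is bounded, and $b(s)=h^2Q$. In \eqref{rel} we estimate $2|(\GG,\uu-\vv)|\le\frac b{2h}+Ch\|\GG\|^2$. Then \eqref{avg-int} gives
\begin{equation}\label{vel1}
\frac{b_h(s)}{2h}\le hQ+\big(a_{\cdot}(\vv)\big)_h(s)-\big(y_h(s)-1\big)+Ch\big(\|\GG\|^2\big)_h(s).
\end{equation}
Two terms remain to be estimated. By \eqref{res-est}, we have $\|\nabla\vv\|^2\le Cy(s)$ and $\|\nabla\vv\|_{L^6}^2\le CQ$. Since $\nu$ is affine and $\phi_h=\phi+h(\partial_t\phi)_h$, it follows that
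\begin{align*}
\big(a_\cdot(\vv)\big)_h(s)&\le a_s(\vv)+Ch\|(\partial_t\phi)_h(s)\|_{L^3}\|\nabla\vv\|\|\nabla\vv\|_{L^6}\\
&\le y(s)-1-2hQ+\tfrac14hQ+Ch\,g_h(s)y(s).
\end{align*}
Furthermore, for almost every $t>s$,
\begin{equation}\label{G}
\begin{split}
\|\GG(t)\|^2&\le C\|\nabla\mu(t)\|_{L^\infty}^2\big(1+\|\nabla\vv\|^2\big)+C\|\uu(t)\|_{L^6}^2\|\nabla\vv\|_{L^3}^2\\
&\le Cg(t)y(s)+C(y(t)-1)Q .
\end{split}
\end{equation}
We insert both bounds in \eqref{vel1} and divide by $h$. With a constant $C_1$ independent of $h$, we find for almost every $s>1$
\begin{equation}\label{vel2}
y_h'(s)+\frac34Q+\frac{b_h(s)}{2h^2}\le C_1g_h(s)y(s)+C_1\big(y_h(s)-1\big)Q .
\end{equation}
Let $L=1+1/(4C_1)$. Where $y_h<L$, the last term is at most $Q/4$. In addition, by \eqref{avg},
\[
h^2\|\uu_h'(s)\|^2\le2\|\uu_h(s)-\vv\|^2+2\|\vv-\uu(s)\|^2\le C\big(b_h(s)+h^2Q\big).
\]
Thus \eqref{vel2} and \eqref{res-est} imply
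\[
y_h'+c\Big(\|\uu_h'\|^2+\|\vv^h\|_{H^2}^2+h^{-2}\|\uu-\vv^h\|^2\Big)\le C_1g_h\,y\qquad\text{a.e. on }\{s>1:\ y_h(s)<L\}.
\]
Here $\vv^h$ is measurable in time, because the solution of \eqref{res} depends continuously on $(\uu(s),\phi(s))$.

Since $y-1$ and $g$ are integrable, $y$ has a Lebesgue point $T_R>1$ with $y(T_R)\exp(C_1\int_{T_R}^\infty g\dd t)<L$. By Lemma \ref{GRON}, $y$ is essentially bounded on $(T_R,\infty)$, that is, $\uu\in L^\infty(T_R,\infty;\HH^1_{0,\sigma}(\Omega))$. The same lemma shows that, as $h\to0$, $\uu_h'$ is bounded in $L^2(T_R,\infty;\LL^2_\sigma(\Omega))$, while $\vv^h$ is bounded in $L^2(T_R,\infty;\HH^2(\Omega))$ and converges to $\uu$ in $L^2(T_R,\infty;\LL^2(\Omega))$. Consequently, $\partial_t\uu\in L^2(T_R,\infty;\LL^2_\sigma(\Omega))$ and $\uu\in L^2(T_R,\infty;\HH^2(\Omega))$.
\end{proof}

\section{Convergence to a single equilibrium}\label{sec:conv}

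We quote the following inequality from Abels and Wilke \cite[Proposition 6.3]{AW2007}.

\begin{proposition}[{\L}ojasiewicz-Simon inequality]\label{LS}
Let $\phi_\infty\in W^{2,6}(\Omega)$ solve \eqref{stat}, with $\max_{\overline\Omega}|\phi_\infty|<1$. Then there are $\gamma\in(0,\frac12]$ and $C,\kappa>0$ such that
\[
|\Ef(\varphi)-\Ef(\phi_\infty)|^{1-\gamma}\le C\big\|-\Delta\varphi+\Psi'(\varphi)-\overline{\Psi'(\varphi)}\big\|
\]
for all $\varphi\in W^{2,6}(\Omega)$ with $\partial_{\nn}\varphi=0$, $\overline\varphi=\overline{\phi_0}$ and $\|\varphi-\phi_\infty\|_{C^1(\overline\Omega)}\le\kappa$.
\end{proposition}

The inequality in \cite{AW2007} holds on an $H^1$ neighborhood, with a dual norm on the right, for a potential modified near $\pm1$. It contains the version above, because for small $\kappa$ the modification does not affect the range of $\varphi$.

\begin{proof}[Proof of Theorem \ref{MAIN} - (iv) Convergence]
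By (iii), $\uu\colon[T_R,\infty)\to\LL^2_\sigma(\Omega)$ is continuous and tends to $\mathbf 0$. By (i), \eqref{decay} and Remark \ref{ORBIT}, there are times $t_n\to\infty$, at which \eqref{AGG}$_4$ holds, such that $\mu(t_n)$ converges in $H^1(\Omega)$ to a constant $\mu_\infty$, and $\phi(t_n)$ converges to some $\phi_\infty$ in $C^1(\overline\Omega)$ and weakly in $W^{2,p}(\Omega)\cap W^{2,6}(\Omega)$. By (ii), $|\phi_\infty|\le1-\delta$, and $\phi_\infty$ solves \eqref{stat}.

The function $H(t)=E(\uu(t),\phi(t))-\Ef(\phi_\infty)$ is continuous on $[T_R,\infty)$, so \eqref{EI} holds there for all $s\le t$. Hence $H$ is nonincreasing and $H'\le-\DD$ a.e. Since $H(t_n)\to0$, we also have $H\ge0$.

Write $\|\cdot\|_*$ for the norm of $H^1(\Omega)'$. By Remark \ref{ORBIT}, there is $\eta>0$ such that Proposition \ref{LS} applies to $\phi(t)$ whenever $t\ge T_R$ and $\|\phi(t)-\phi_\infty\|_*<\eta$. As $\Ek$ is bounded and $1-\gamma\ge\frac12$, at almost every such time
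\[
H^{1-\gamma}\le C\|\uu\|+C\|\mu-\overline\mu\|\le C\sqrt\DD,\qquad\text{and therefore}\qquad \sqrt\DD\le-C(H^\gamma)'.
\]
(If $H$ vanishes at some time, both sides of the last inequality vanish a.e. from then on.) We integrate, using \eqref{basic} and the monotonicity of $H^\gamma$. As long as $\|\phi-\phi_\infty\|_*<\eta$ on $[t_n,t)$, we obtain
\[
\|\phi(t)-\phi_\infty\|_*\le\|\phi(t_n)-\phi_\infty\|_*+C\int_{t_n}^t\sqrt\DD\dd\tau\le\|\phi(t_n)-\phi_\infty\|_*+CH(t_n)^\gamma=:\eta_n .
\]
Now $\eta_n\to0$. Once $\eta_n<\eta$, continuity shows that this bound holds for all $t\ge t_n$. Thus $\phi(t)\to\phi_\infty$ in $H^1(\Omega)'$ and, by Remark \ref{ORBIT}, in $W^{2-\varepsilon,p}(\Omega)$.
\end{proof}

\end{document}
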